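\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Bernstein's Lethargy Theorem for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bernstein, every non-increasing null sequence is the sequence
of errors of best uniform polynomial approximation of some continuous function.
Dolzhenko's problem asks whether rational approximation has the same property.
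We prove that it does, for real functions on a segment and for real periodic
functions. The proof also covers exponential sums and splines with free knots.
For complex scalars the answer is negative on a segment, a circle, and a disk,
although every strictly decreasing null sequence is attained on every infinite
compact subset of the plane.
\end{abstract}

\maketitle

\section{Introduction, and a summary of the results}

Consider a chain $A_0\subset A_1\subset\ldots$ of subsets of a Banach space $X$,
and write $E(x,A_n)=\inf_{a\in A_n}\|x-a\|$ for $x\in X$. If the union of the
chain is dense, these errors decrease to $0$. Lethargy theorems concern the
extent to which they are otherwise arbitrary. The notation
$\{\eps_n\}\searrow0$ will mean that $\eps_0\geq\eps_1\geq\ldots\geq0$ and
$\lim_n\eps_n=0$. Repeated terms and zero terms are allowed.

\begin{definition}
The chain $(A_n)$ {\it satisfies Bernstein's Theorem} if, given any
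$\{\eps_n\}\searrow0$, one can find $x\in X$ with $E(x,A_n)=\eps_n$ for all
$n\geq0$.
\end{definition}

In 1938 S.N.~Bernstein \cite{Be} established this property for the spaces
$\Pi_n\subset C[0,1]$ of polynomials of degree at most $n$. His argument applies
to all strictly increasing chains of finite dimensional subspaces
\cite[Section II.5.3]{Si}. For results on infinite dimensional subspaces, see
Shapiro \cite{Sh}, Borodin \cite{Bo}, and Konyagin \cite{Ko}.

For non-linear chains, the general theorems give inequalities only. Brudnyi
\cite[Theorem 4.5.12]{BK} found conditions under which one can achieve
$E(x,A_n)\geq\eps_n$. Almira and Oikhberg \cite{AO1} characterized the
approximation schemes for which this is possible. In \cite{AO2} they studied
whether a poorly approximable element can be taken from a given subspace. Among
other things, they showed that every generalized Haar scheme in $C[a,b]$ (rational
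functions form one) admits a function $f$, analytic on $(a,b)$, with
$E(f,A_n)\neq\mathbf{O}(\eps_n)$. See also \cite{Al}. Equalities cannot be expected
in general: Borodin and Kopeck\'a \cite{BoK} showed that rational approximation in
the Hardy space $H^2$ omits some strictly decreasing null sequences.

The classical non-linear case is uniform rational approximation. Here the problem
of describing the sequences of errors, and in particular of deciding whether
Bernstein's Theorem holds, goes back to the work of E.P.~Dolzhenko in the 1960s
(cf.~\cite{Do}). Strictly decreasing sequences were realized by Pekarskii
\cite{Pe} for complex valued functions on a segment (see \cite{Na} for the disk
algebra), and by Starovoitov \cite{St1,St2} for periodic functions and
trigonometric fractions. For arbitrary $\{\eps_n\}\searrow0$, Starovoitov
\cite{St3} constructed a periodic function whose errors have the same order as
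$\eps_n$. For real functions on a segment and strictly decreasing $\{\eps_n\}$,
he obtained errors in degree $2n$ of the same order as $\eps_n$ \cite{St4}. To our
knowledge, the exact problem on the real segment has remained open even for
strictly decreasing sequences.

Our main result, Theorem~\ref{main}, solves this problem: {\it real rational
functions on a segment satisfy Bernstein's Theorem}. No condition on
$\{\eps_n\}\searrow0$ is needed, and the function can be chosen analytic on the
whole segment except for one endpoint.

Section~\ref{criterion} contains the construction. It yields a criterion for
Bernstein's Theorem (Theorem~\ref{general}), with two hypotheses: the chain
contains sums of dilates of a fixed function, and it obeys a Haar type bound on
the number of sign changes. In the spirit of \cite{AO2}, the element we construct
lies in a subspace prescribed in advance, spanned by an arbitrarily thin sequence
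of dilates.

In Section~\ref{real} we apply the criterion to rational functions of type
$(n+\ell,n)$, for any fixed $\ell\geq0$, and deduce Bernstein's Theorem for
trigonometric fractions (Corollary~\ref{trig}).

Section~\ref{complex} treats complex scalars. Theorem~\ref{strict} extends the
result of Pekarskii to all infinite compact sets. In contrast with the real case,
strict monotonicity cannot be dropped: complex rational functions fail Bernstein's
Theorem on a segment, on a circle, and on a disk (Theorem~\ref{negative}).

In Section~\ref{examples} we return to the criterion, and apply it to exponential
sums, to splines with free knots, and to functions of several variables.

Sums of fractions whose poles approach a point very quickly are a traditional
source of examples in this subject, going back to Gonchar and Dolzhenko, and our
functions are of this kind. The lower estimates in the real case use the
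alternation argument of de la Vall\'ee Poussin. The main point of the proof is to
make infinitely many alternations exact at once. To do so, we treat the function
and all of its best approximants as the unknowns of a single fixed point problem.

All norms below are uniform norms. Scalars are real, except in
Section~\ref{complex}. A function has at least $j$ {\it sign changes} if it takes
non-zero values of alternating signs at some $j+1$ increasing points. We use the
Schauder--Tychonoff Theorem in the following form: a continuous self-map of a
product of compact intervals has a fixed point.

\section{A criterion for Bernstein's Theorem}\label{criterion}

This section is concerned with chains containing all dilates of one function of
the following kind.

\begin{definition}
A function $\phi:[0,\infty)\to[0,1]$ is a {\it profile} if $\phi(0)=1$, and
\[
\phi(e^{-t})=\int_{-\infty}^t w(s)\,ds\qquad(t\in\R)
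\]
for some log-concave probability density $w$ on $\R$.
\end{definition}

The model example is $\phi(x)=1/(1+x)$, for which
$w(t)=e^{-t}/(1+e^{-t})^2$.

\begin{theorem}\label{general}
Suppose $\phi$ is a profile, $\ell\geq0$ is an integer, and the sets
$A_0\subset A_1\subset\ldots\subset C[0,1]$ have the following properties.
\begin{itemize}
\item[$(a)$] $A_n$ contains every function
$p(x)+\sum_{k=1}^n\alpha_k\phi(\lambda_kx)$ with $p\in\Pi_\ell$,
$\alpha_k\in\R$, and $\lambda_k>0$.
\item[$(b)$] If $g\in A_n$ and $h\in A_k$, then $g-h$ has at most $n+k+\ell$
sign changes.
\end{itemize}
Then $(A_n)$ satisfies Bernstein's Theorem. More precisely, for any
$\{\eps_n\}\searrow0$ and any unbounded set $\Lambda\subset(0,\infty)$, there is
a uniformly convergent series
\begin{equation}\label{series}
f(x)=\sum_{k=0}^\infty(-1)^kc_k\,\phi(\lambda_kx),
\end{equation}
with $0\leq c_k\leq3\eps_k$, $\lambda_k\in\Lambda$, and
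$\lambda_{k+1}\geq2\lambda_k$, such that $E(f,A_n)=\eps_n$ for all $n\geq0$.
\end{theorem}

In the variable $t=\log(1/x)$, the function \eqref{series} will be a zigzag,
whose steps are far apart and have heights close to $2\eps_k$. Its approximant
from $A_n$ copies the first $n$ steps, each with a horizontal displacement. Such
a displacement creates a dip in the error. As a result, each copied step supplies
two alternation points, which is exactly what $(b)$ calls for. The first of our
two lemmas describes the dips.

\begin{lemma}\label{dip}
Suppose $\sigma$ is the distribution function of a log-concave probability
density $w$, and $\sigma(0)=1/2$. There exist $\kappa\in(0,1/2)$ and a continuous
function $s(y)$, defined for $0<|y|<1$, such that the functions
\[
\beta_y(t)=\frac{\sigma(t+s(y))-\sigma(t)}{y}
\]
satisfy:
\begin{enumerate}
\item $\beta_y\geq0$, $\max\beta_y=1$, and $\beta_y(0)\geq\kappa$.
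\item For every $\gamma<1$, $\beta_y(t)\to0$ as $|t|\to\infty$, uniformly in
$0<|y|\leq\gamma$.
\end{enumerate}
Furthermore, for any $C,C',s\in\R$, the line can be split into at most two
intervals on which $C\sigma(t)-C'\sigma(t+s)$ is monotone.
\end{lemma}

\begin{proof}
Being log-concave and integrable, $w$ is bounded and tends to $0$ at $\pm\infty$.
The set $\{w>0\}$ is an interval, and $w$ is continuous on its interior $U$.
Since $0\in U$, there is $c>0$ such that $w\geq c$ on $[-c,c]$.

For $s\geq0$ let $h(s)=\max_t(\sigma(t+s)-\sigma(t))$. This function is continuous
and non-decreasing, $h(0)=0$, and $\lim_{s\to\infty}h(s)=1$. Moreover,
\begin{equation}\label{hbound}
c\min\{c,|s|\}\leq|\sigma(s)-\sigma(0)|\leq h(|s|)\leq\min\{1,|s|\sup w\}.
\end{equation}
If $0<h(s)<1$, an interval of length $s$ and of mass $h(s)$ has an endpoint in
$U$, and extending it past this endpoint increases its mass. Hence $h$ is strictly
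increasing on $\{h<1\}$, and we may set $s(y)=\operatorname{sign}(y)\,h^{-1}(|y|)$.
Now (1) follows from \eqref{hbound}. If $|y|\leq\gamma$, then
$|s(y)|\leq S=h^{-1}(\gamma)$, and $s(y)/y$ is bounded by \eqref{hbound}. As
$\beta_y(t)\leq(s(y)/y)\sup_{|t'-t|\leq S}w(t')$, we obtain (2).

Finally, by log-concavity, the ratio $w(t+s)/w(t)\in[0,\infty]$ is monotone on the
set where it is not of the form $0/0$. Therefore $Cw(t)-C'w(t+s)$ changes sign at
most once.
\end{proof}

The second lemma takes care of the polynomial part. It is trivial for $\ell=0$.

\begin{lemma}\label{cheb}
One can divide $[0,1]$ into consecutive closed intervals $J_0,\ldots,J_\ell$, and
choose points $0=x_0<\ldots<x_\ell$ with $x_i\in J_i$, so that the following holds
for all sufficiently small $\tau>0$. If $p\in\Pi_\ell$ and
$|(-1)^ip(x_i)-1|\leq\tau$ for all $i$, then
\[
-1/2\leq(-1)^ip(x)\leq(-1)^ip(x_i)+\tau/4\qquad(x\in J_i,\ 0\leq i\leq\ell).
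\]
\end{lemma}

\begin{proof}
Let $T(x)=\cos(\ell\arccos(1-2x))$. Its zeros divide $[0,1]$ into the intervals
$J_i$. Take $x_0=0$, and $x_i\in J_i$ with $T(x_i)=(-1)^i$. We may assume
$\ell\geq1$. Then $p=T+\tau q$, where $q$ belongs to a fixed bounded subset of
$\Pi_\ell$. As $(-1)^iT\geq0$ on $J_i$, the lower estimate is clear. For the upper
one, write
\[
(-1)^i\big(p(x)-p(x_i)\big)=\big(|T(x)|-1\big)+(-1)^i\tau\big(q(x)-q(x_i)\big).
\]
The last term is at most $\tau/4$ on a neighborhood of $x_i$ which does not depend
on $q$ or $\tau$. On the rest of $J_i$, $|T|-1$ is bounded above by a negative
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume $\eps_0>0$. Identify $C[0,1]$ with $C[0,\infty]$ by means of
$x=e^{-t}$, and let $\sigma(t)=\phi(e^{-t})$. Then $\phi(\lambda x)$ becomes
$\sigma(t-\log\lambda)$. Dilating $\phi$ and $\Lambda$, we arrange that
$\sigma(0)=1/2$.

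\smallskip
{\it Step 1: the unknowns.}
Choose positive numbers $\tau_k$ ($k\geq0$) such that Lemma~\ref{cheb} applies with
$\tau=\tau_0$, and
\begin{equation}\label{tau}
\tau_0\leq\frac{\kappa}{10},\qquad\tau_{k+1}\leq\frac{\tau_k}{10},\qquad
\eps_j\leq(1-20\tau_k)\eps_k\ \text{ whenever }\eps_j<\eps_k .
\end{equation}
A {\it block} is a maximal set $B=\{n,\ldots,m-1\}$ of indices on which $\eps_k$
takes one and the same positive value. For each block, introduce the variables
\[
u_k^B\in[1-\tau_k^B,1+\tau_k^B]\quad(-\ell\leq k\leq m),\qquad
v_k^B\in[1-3\tau_k,1+3\tau_k]\quad(0\leq k<n).
\]
Here $\tau_k^B=\tau_0$ for $k<0$, $\tau_k^B=\tau_k$ for $0\leq k<m$, and
$\tau_m^B=\tau_{m-1}$. Let $\Omega$ be the product of all these intervals, over all
blocks. Given a point of $\Omega$, set $c_k=\eps_k(u_k^B+u_{k+1}^B)$ if $k$ belongs
to the block $B$, and $c_k=0$ if $\eps_k=0$. Then
\begin{equation}\label{ck}
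|c_k-2\eps_k|\leq2\eps_k\tau_k .
\end{equation}

\smallskip
{\it Step 2: local models of the error.}
Fix a block $B=\{n,\ldots,m-1\}$, and omit the superscript $B$ from the variables.
Define the signs
\[
\omega_k=(-1)^k\ \ (-\ell\leq k\leq0),\quad
\omega_k=1\ \ (0\leq k\leq n),\quad
\omega_k=(-1)^{k-n}\ \ (n\leq k\leq m).
\]
Let $C_k=(-1)^{k+n+1}c_k/\eps_n$ for $k\geq0$. Set $a_k=u_k$ for $0\leq k\leq n$,
and $a_{k+1}=a_k+C_k$ for $k\geq n$. Thus $a_k=\omega_ku_k$ for $0\leq k\leq m$.

For $0\leq k<n$, put $C_k'=C_k+u_k-u_{k+1}$ and $y_k=(u_k+v_k)/C_k'$. By
\eqref{tau} and \eqref{ck}, $|C_k|\geq2(1-\tau_k)/(1-20\tau_k)\geq2+38\tau_k$, hence
\begin{equation}\label{yk}
0<|y_k|\leq\frac{1+2\tau_k}{1+18\tau_k}<1 .
\end{equation}
For these $k$, define
\begin{equation}\label{gk}
\begin{split}
g_k(t)&=a_k+C_k\sigma(t)-C_k'\sigma(t+s(y_k))\\
&=u_k+(u_{k+1}-u_k)\sigma(t)-(u_k+v_k)\beta_{y_k}(t).
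\end{split}
\end{equation}
For $k\geq n$, let $g_k=a_k+C_k\sigma$. In both cases, $g_k$ tends to $a_k$ at
$-\infty$, and to $a_{k+1}$ at $+\infty$. For fixed $k$, {\it the convergence is
uniform over all blocks and all points of} $\Omega$. This follows from \eqref{yk},
Lemma~\ref{dip}(2), and the bound $|C_k|\leq3$, valid for $k\geq n$. We record three
further properties.

\smallskip
(I) {\it Let $0\leq k<n$. Then $g_k$ is first non-increasing and then
non-decreasing, $g_k(0)\leq1-\kappa$, and $|\min g_k+v_k|\leq2\tau_k$. Moreover,
$g_k\leq u_k$ on $(-\infty,0]$, and $g_k\leq u_{k+1}$ on $[0,\infty)$.}

Indeed, the second line of \eqref{gk} gives the estimate of the minimum, as well as
$g_k(0)\leq1+\tau_0-(2-4\tau_0)\kappa\leq1-\kappa$. So $g_k(0)$ is smaller than both
limits of $g_k$, and the remaining claims follow from the last assertion of
Lemma~\ref{dip}.

\smallskip
(II) {\it Let $n\leq k<m$. Then $\omega_kg_k=u_k-(u_k+u_{k+1})\sigma$ decreases from
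$u_k$ to $-u_{k+1}$, and $|g_k(0)|\leq\tau_0$.}

\smallskip
(III) {\it Let $k\geq m$. Then
$-1+\tau_{m-1}\leq\omega_mg_k\leq u_m+\tau_{m-1}/4$.}

Property (II) is immediate. In (III), $g_k$ lies between $a_k$ and $a_{k+1}$, so it
suffices to estimate the numbers
\[
\omega_ma_k=u_m-\sum_{i=m}^{k-1}(-1)^{i-m}\frac{c_i}{\eps_n}\qquad(k\geq m).
\]
Replacing $c_i$ by $2\eps_i$ changes the sum by at most
$2\sum_{i\geq m}\tau_i\leq\tau_{m-1}/4$. The resulting alternating sum lies between
$0$ and $2\eps_m/\eps_n\leq2-40\tau_{m-1}$. This proves (III).

\smallskip
{\it Step 3: placing the steps.}
For the block $B$, let $p\in\Pi_\ell$ satisfy $p(x_i)=(-1)^iu_{-i}$
($0\leq i\leq\ell$), and write $P(t)=p(e^{-t})$. Then $P(t)\to a_0$ as $t\to\infty$,
again uniformly. Define $0=t_{-\ell-1}<\ldots<t_{-1}$ so that $J_0$ corresponds to
$[t_{-1},\infty]$, and $J_i$ to $[t_{-i-1},t_{-i}]$ for $i\geq1$.

By the uniformity just observed, we can choose, one after another, numbers
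$t_{-1}<b_0<t_0<b_1<t_1<\ldots$, independent of the block and of the point of
$\Omega$, with the following properties. For all $k\geq0$, we have
$\lambda_k:=e^{t_k}\in\Lambda$ and $t_k\geq t_{k-1}+1$, and the functions
$G_k(t)=g_k(t-t_k)$ satisfy
\begin{equation}\label{sep}
\begin{aligned}
|P-a_0|+\sum_{0\leq i<k}|G_i-a_{i+1}|&\leq\tau_{k+1}/4&&\text{on }[b_k,\infty),\\
|G_k-a_k|&\leq\tau_{k+1}/4&&\text{on }(-\infty,b_k].
\end{aligned}
\end{equation}
(The first inequality is secured by the choice of $b_k$, and the second by the
subsequent choice of $t_k$.)

Let $f(t)=\sum_{k\geq0}(-1)^kc_k\sigma(t-t_k)$. The series with $2\eps_k$ in place
of $c_k$ converges uniformly by the Leibniz test, since $\eps_k\sigma(t-t_k)$ is
non-increasing in $k$. By \eqref{ck}, the series for $f$ converges uniformly on
$[0,\infty]\times\Omega$. For the block $B$, set
\[
r^B(t)=(-1)^{n+1}\eps_n\Big(-P(t)+\sum_{k=0}^{n-1}C_k'\,\sigma(t-t_k+s(y_k))\Big).
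\]
By $(a)$, $r^B\in A_n$. The normalized error
\[
e=e^B=\frac{(-1)^{n+1}}{\eps_n}(f-r^B)=P+\sum_{k\geq0}(G_k-a_k)
\]
depends continuously on the point of $\Omega$, as an element of $C[0,\infty]$.
Observe that
\[
e-G_k=(P-a_0)+\sum_{0\leq i<k}(G_i-a_{i+1})+\sum_{i>k}(G_i-a_i).
\]
Writing $W_k=[b_k,b_{k+1}]$, we deduce from \eqref{sep} that
\begin{equation}\label{local}
|e-P|\leq\tau_1/2\ \text{ on }[0,b_0],\qquad
|e-G_k|\leq\tau_{k+1}/2\ \text{ on }W_k\quad(k\geq0).
\end{equation}

\smallskip
{\it Step 4: the fixed point.}
For the block $B$, let $Z_k=[t_{k-1},t_k]$ if $-\ell\leq k<m$, and let
$Z_m=[t_{m-1},\infty]$. Consider the continuous functions on $\Omega$ given by
\[
M_k^B=\max_{Z_k}\,\omega_ke\quad(-\ell\leq k\leq m),\qquad
D_k^B=\max_{W_k}\,(-e)\quad(0\leq k<n).
\]
We claim that
\begin{equation}\label{claim}
|M_k^B-u_k|\leq\tau_k^B,\qquad|D_k^B-v_k|\leq3\tau_k .
\end{equation}
To bound $M_k^B$ from above, combine \eqref{local} with Lemma~\ref{cheb} and
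(I)--(III). This gives
\[
\omega_ke-u_k\leq
\begin{cases}
\tau_0/4+\tau_1/2&\text{on }Z_k\cap[0,b_0],\text{ if }-\ell\leq k\leq0,\\
\tau_k/2&\text{on }[t_{k-1},b_k],\text{ if }1\leq k\leq m,\\
\tau_{k+1}/2&\text{on }[b_k,t_k],\text{ if }0\leq k<m,\\
\tau_{m-1}/4+\tau_{m+1}/2&\text{on }[b_m,\infty],\text{ if }k=m.
\end{cases}
\]
These sets cover $Z_k$, and none of the bounds exceeds $\tau_k^B$. In the other
direction, \eqref{sep} and \eqref{local} give $\omega_ke(b_k)\geq u_k-\tau_{k+1}$ for
$0\leq k\leq m$. For $k<0$, we have $\omega_ke\geq u_k-\tau_1/2$ at the point
corresponding to $x_{-k}$. Finally, if $0\leq k<n$, then $G_k$ is positive outside
$W_k$ by \eqref{sep}, so its negative minimum is attained in $W_k$. The estimate of
$D_k^B$ now follows from (I) and \eqref{local}.

By \eqref{claim}, the formulas
\[
u_k^B\mapsto1+u_k^B-M_k^B,\qquad v_k^B\mapsto1+v_k^B-D_k^B
\]
define a continuous self-map of $\Omega$. From now on we work at a fixed point of
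this map. There, all the numbers $M_k^B$ and $D_k^B$ are equal to $1$, for all
blocks simultaneously.

\smallskip
{\it Step 5: the errors of best approximation.}
Fix a block $B=\{n,\ldots,m-1\}$. We first check that $|e|\leq1$ everywhere. On
$Z_k\cap[0,b_0]$, $k\leq0$, we have $-1/2-\tau_1\leq\omega_ke\leq1$. If $0\leq k<n$,
then $e\leq1$ on $W_k\subset Z_k\cup Z_{k+1}$, and $e\geq-1$ there because
$D_k^B=1$. If $n\leq k<m$, then (II) and \eqref{local} give
$-2\tau_0\leq\omega_ke\leq1$ on $[b_k,t_k]$, and $-2\tau_0\leq\omega_{k+1}e\leq1$ on
$[t_k,b_{k+1}]$. On $[b_m,\infty]$, (III) and \eqref{local} give
$-1\leq\omega_me\leq1$. Therefore $E(f,A_n)\leq\|f-r^B\|=\eps_n$.

Pick $\xi_k\in Z_k$ with $e(\xi_k)=\omega_k$ ($-\ell\leq k\leq m$), and
$\zeta_k\in W_k$ with $e(\zeta_k)=-1$ ($0\leq k<n$). Then
$\xi_k<\zeta_k<\xi_{k+1}$ for $0\leq k<n$. Otherwise one of the points
$\xi_k,\xi_{k+1}$, call it $\xi$, would lie between $\zeta_k$ and $t_k$, and (I) and
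\eqref{local} would yield
\[
1=e(\xi)\leq\max\{G_k(\zeta_k),G_k(t_k)\}+\tau_1\leq1-\kappa+\tau_1<1 .
\]
Consequently, $e$ takes the values $\pm1$ alternately at the $\ell+m+n+1$ points
\[
\xi_{-\ell}<\ldots<\xi_0<\zeta_0<\xi_1<\ldots<\zeta_{n-1}<\xi_n<\xi_{n+1}<\ldots<\xi_m .
\]
If some $g\in A_{m-1}$ satisfied $\|f-g\|<\eps_n$, then
$g-r^B=(f-r^B)-(f-g)$ would have at least $\ell+m+n$ sign changes. This is one more
than $(b)$ allows. Thus $E(f,A_{m-1})\geq\eps_n$, and $E(f,A_k)=\eps_k$ for every
$k\in B$.

If $k$ belongs to no block, then $c_i=0$ for $i\geq k$. In this case $f\in A_k$, and
$E(f,A_k)=0=\eps_k$.
\end{proof}

\section{Real rational functions}\label{real}

We now answer Dolzhenko's question. Denote by $\Rat_{m,n}[a,b]$ the set of all
quotients $p/q$, where $p\in\Pi_m$, $q\in\Pi_n$, and $q$ has no zeros in $[a,b]$.

\begin{theorem}\label{main}
For every $\{\eps_n\}\searrow0$ there is a real function $f\in C[a,b]$, analytic on
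$(a,b]$, such that
\[
E(f,\Rat_{n,n}[a,b])=\eps_n\qquad(n=0,1,2,\ldots).
\]
The same statement holds for the chain $(\Rat_{n+\ell,n}[a,b])_{n\geq0}$, for any
fixed $\ell\geq0$.
\end{theorem}

\begin{proof}
Assume $[a,b]=[0,1]$. Let $A_n=\Rat_{n+\ell,n}[0,1]$ and $\phi(x)=1/(1+x)$. This is
a profile, since $\log w(t)=-t-2\log(1+e^{-t})$ is concave. Condition $(a)$ of
Theorem~\ref{general} is clear. The difference of elements of $A_n$ and $A_k$ has a
numerator of degree at most $n+k+\ell$, and a denominator of constant sign, so $(b)$
holds too. We obtain a function
\[
f(x)=\sum_{k=0}^\infty\frac{(-1)^kc_k}{1+\lambda_kx}
\]
with the required errors. As $(c_k)$ is bounded and $\sum_k1/\lambda_k<\infty$, the
series converges locally uniformly in $\C\setminus(-\infty,0]$.
\end{proof}

The periodic case follows. Let $\Rat_n^T$ consist of the quotients $T_1/T_2$ of real
trigonometric polynomials of degree at most $n$, with $T_2>0$. The next result
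removes the strict monotonicity from \cite{St1,St2}, and turns the order estimate of
\cite{St3} into an equality.

\begin{corollary}\label{trig}
For every $\{\eps_n\}\searrow0$ there is an even continuous $2\pi$-periodic function
$F$ such that $E(F,\Rat_n^T)=\eps_n$ for all $n\geq0$.
\end{corollary}

\begin{proof}
Take $f\in C[0,1]$ from Theorem~\ref{main}, and set
$F(\theta)=f((1+\cos\theta)/2)$. Clearly $E(F,\Rat_n^T)\leq\eps_n$. If
$\|F-T_1/T_2\|\leq\rho$, then $|FT_2-T_1|\leq\rho T_2$. This inequality persists when
$T_1$ and $T_2$ are replaced by their even parts, which are polynomials of degree at
most $n$ in $\cos\theta$. Hence $\rho\geq\eps_n$.
\end{proof}

\section{Complex rational functions}\label{complex}

In this section, functions and polynomials are complex. The degree of a rational
function $p/q$, written in lowest terms, is $\max\{\deg p,\deg q\}$. For a compact set
$K$, let $\Rat_n(K)$ be the set of rational functions of degree at most $n$ without
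poles in $K$, and put $R_n(f)=E(f,\Rat_n(K))$ for $f\in C(K)$. We show that strictly
decreasing errors can always be prescribed, while repeated values may be impossible.

\begin{theorem}\label{strict}
Suppose $K\subset\C$ is an infinite compact set, $\{\eps_n\}\searrow0$, and
$\eps_{n+1}<\eps_n$ whenever $\eps_n>0$. Then there is $f\in C(K)$ such that
$R_n(f)=\eps_n$ for all $n\geq0$.
\end{theorem}

\begin{theorem}\label{negative}
In each of the following cases, there is no $f\in C(K)$ with $R_n(f)=\eps_n$ for all
$n\geq0$.
\begin{enumerate}
\item $K$ is a closed disk, and $(\eps_n)=(1,1,\alpha,0,0,\ldots)$, where
$0<\alpha<1$.
\item $K$ is a segment or a circle, and
$(\eps_n)=(1,1,1,1,\alpha,\alpha,0,0,\ldots)$, where $0<\alpha<1/2$.
\end{enumerate}
\end{theorem}

Both proofs use a variant of the standard existence argument for best rational
approximants.

\begin{lemma}\label{limit}
Suppose $K$ is an infinite compact set, $g\in C(K)$, and $p,q$ are polynomials of
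degree at most $n$, not both zero, with $|gq-p|\leq\rho|q|$ on $K$. Then
$R_n(g)\leq\rho$. Furthermore, if $K$ has no isolated points, every $g\in C(K)$ has a
best approximant in $\Rat_n(K)$.
\end{lemma}

\begin{proof}
Each zero of $q$ in $K$ is a zero of $p$. In particular $q\not\equiv0$. Let $Z$ be
the set of those zeros of $q$ which are isolated points of $K$. Then $r=p/q$ has
degree at most $n-|Z|$. By continuity, $|g-r|\leq\rho$ on the compact set
$K\setminus Z$. For small $\delta\neq0$, the function $r_\delta(z)=r(z+\delta)$ has no
poles in $K$, and is uniformly close to $r$ on $K\setminus Z$. For $\zeta\in Z$, the
fraction $\eta/(z-\zeta+\eta)$ tends to the indicator function of $\{\zeta\}$ as
$\eta\to0$, uniformly on $K$. Hence the functions
\[
r_\delta(z)+\sum_{\zeta\in Z}\big(g(\zeta)-r_\delta(\zeta)\big)\frac{\eta}{z-\zeta+\eta}
\]
show that $R_n(g)\leq\rho$.

For the last assertion, take a minimizing sequence $p_j/q_j$, normalize the
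coefficient vectors of $(p_j,q_j)$, and pass to a convergent subsequence. Its limit
satisfies the hypothesis with $\rho=R_n(g)$, and now $Z$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Call a point of $K$ {\it accessible} if it is nearest in $K$ to some point outside
$K$. Accessible points are dense in the infinite set $\partial K$. So there are
distinct accessible points $z_j$, converging to a point $z_*\in K$ different from all
of them. Choose pairwise disjoint neighborhoods $U_j$ of the points $z_j$.

If $z_j$ is nearest to $\zeta\notin K$, then $\mu(z)=(z_j-\zeta)/(z-\zeta)$ maps $K$
into the closed unit disk, and equals $1$ only at $z_j$. For a sufficiently small
$\delta>0$, the function $\psi_j=2\delta/(\delta+1-\mu)\in\Rat_1(K)$ satisfies
\[
\psi_j(z_j)=2,\qquad|\psi_j-1|\leq1\text{ on }K,\qquad
|\psi_j|\leq1/j\text{ on }K\setminus U_j .
\]
In particular, $\psi_j\to0$ pointwise on $K$.

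Let $N\leq\infty$ be the number of positive terms of $\{\eps_n\}$. We may assume
$N\geq1$. Below, $k$ and $n$ range over the indices smaller than $N$. Choose
$0<\tau_k<(\eps_k-\eps_{k+1})/3$ with $\tau_{k+1}\leq\tau_k/2$, and let
$\Omega=\prod_k[\eps_k-\tau_k,\eps_k+\tau_k]$. Every $c\in\Omega$ has positive
coordinates, and $c_{k+1}<c_k-\tau_k$. We select indices $j_0<j_1<\ldots$ and finite
sets $F_n\subset K$ so that the following holds for all $c\in\Omega$, with
$g_n^c=\sum_{k\leq n}c_k\psi_{j_k}$ and $g_{-1}^c=0$.
\begin{itemize}
\item[(i)] $c_n|\psi_{j_n}|\leq\tau_n/2$ on $K\setminus U_{j_n}$, and $U_{j_n}$ does
not meet $\bigcup_{k<n}F_k$.
\item[(ii)] $\max_{F_n}|g_n^c-r|\geq c_n-\tau_n/2$ for every $r\in\Rat_n(K)$.
\end{itemize}

Suppose this has been done for the indices below $n$. Every sufficiently large
choice of $j_n$ satisfies (i). Take increasing finite sets $S_j\subset K$ with dense
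union, such that $z_*,z_j\in S_j$. Assume that the choice $j_n=j$, $F_n=S_j$ violates
(ii) for all large $j$, as witnessed by $c^{(j)}\in\Omega$ and
$r_j=p_j/q_j\in\Rat_n(K)$. After normalizing and passing to a subsequence,
$c^{(j)}\to c$ and $(p_j,q_j)\to(p,q)\neq(0,0)$. With $\rho=c_n-\tau_n/2$, we get
\begin{equation}\label{lin}
|g_{n-1}^cq-p|\leq\rho|q|
\end{equation}
on $\bigcup_jS_j$, and therefore on $K$.

If $q(z_*)\neq0$, then $r_j(z_j)$ and $r_j(z_*)$ have a common limit. This limit is
within $\rho$ of both $g_{n-1}^c(z_*)+2c_n$ and $g_{n-1}^c(z_*)$, which is impossible
as $\rho<c_n$. Hence $q(z_*)=p(z_*)=0$, and in particular $n\geq1$. Since $z_*$ is
not isolated, \eqref{lin} remains true after dividing $p$ and $q$ by $z-z_*$. By
Lemma~\ref{limit}, $R_{n-1}(g_{n-1}^c)\leq\rho<c_{n-1}-\tau_{n-1}/2$. This
contradicts (ii) for $n-1$, and completes the selection.

Set $f^c=\sum_kc_k\psi_{j_k}$. Each point lies in at most one of the sets $U_j$, so
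$\sum_{k\geq n}c_k|\psi_{j_k}|\leq2c_n+\tau_n$ by (i). Thus $c\mapsto f^c$ is a
continuous map from $\Omega$ to $C(K)$. For $k\geq n$ we have
$|c_k\psi_{j_k}-c_n|\leq c_k+(c_n-c_k)=c_n$ on $K$. By the same reasoning,
\[
R_n(f^c)\leq\|f^c-(g_{n-1}^c+c_n)\|\leq c_n+\tau_n .
\]
On the other hand, $|f^c-g_n^c|\leq\tau_n/2$ on $F_n$, so (ii) gives
$R_n(f^c)\geq c_n-\tau_n$. Therefore $c\mapsto(\eps_n+c_n-R_n(f^c))_n$ is a
continuous self-map of $\Omega$. At its fixed point, $R_n(f^c)=\eps_n$ for all $n<N$.
If $N$ is finite, then $f^c\in\Rat_N(K)$, and the remaining errors vanish.
\end{proof}

For the negative results we use the easy half of Kolmogorov's criterion: if
$e,h\in C(K)$, and $\Re(\bar eh)>0$ on the set where $|e|=\|e\|$, then
$\|e-\delta h\|\leq\|e\|-c\delta$ for some $c>0$ and all small $\delta>0$.

\begin{proof}[Proof of Theorem~\ref{negative}(1)]
Let $K$ be the closed unit disk, and assume that $f$ exists. By Lemma~\ref{limit},
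$f=p/q$ is rational of degree $3$. Subtracting a constant, we get $\|f\|=1$.

Suppose $|f|\not\equiv1$ on the unit circle $\T$. Then $|q|^2-|p|^2$ is a non-zero,
non-negative trigonometric polynomial of degree at most $3$. So there are distinct
$z_1,z_2,z_3\in\T$, with $f(z_i)\neq0$, such that $|f|<1$ on the rest of $K$. Let
$\nu_i=\prod_{j\neq i}(z_i-z_j)^{-1}$. Pick $\zeta\notin K$ for which the numbers
$\gamma_i=\nu_i(z_i-\zeta)f(z_i)$ satisfy $\gamma_1/\gamma_2\notin\R$. The sum of two
open half-planes with non-parallel boundaries is $\C$. Hence
$\sum_i\gamma_i\theta_i=0$ for some $\theta_i$ with $\Re\theta_i>0$. This equation
says that the data $(z_i-\zeta)f(z_i)\theta_i$ have second divided difference $0$,
so they are interpolated by a polynomial $u$ of degree at most $1$. The function
$h=u/(z-\zeta)\in\Rat_1(K)$ satisfies $\Re(\bar fh)>0$ at each $z_i$. It follows that
$R_1(f)<1$, which is false.

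Thus $f$ is a Blaschke product of degree $3$. By Rouch\'e's Theorem, any
$r\in\Rat_2(K)$ with $\|f-r\|<1$ would have exactly three zeros in the disk. Therefore
$R_2(f)=1\neq\alpha$.
\end{proof}

In part (2), a M\"obius transformation allows us to assume that $K=[0,1]$ or
$K=\R\cup\{\infty\}$. For a polynomial or rational function $F$, write
$F^*(z)=\overline{F(\bar z)}$.

\begin{lemma}\label{tie}
Let $K=[0,1]$ or $K=\R\cup\{\infty\}$, and let $n<m<N$. Suppose $f\in\Rat_N(K)$ has
degree $N$, and has a best approximant $r=p/q$ in $\Rat_m(K)$ which is of degree $n$,
written in lowest terms. Set $e=f-r$ and $\Gamma=\{x\in K:|e(x)|=\|e\|\}$.
\begin{enumerate}
\item No polynomial $S$ of degree at most $2m$ satisfies
\begin{equation}\label{kolm}
\Re\,\frac{\bar e\,S}{q^2\,(1+x^2)^{m-n}}>0\quad\text{on }\Gamma .
\end{equation}
\item If $N+n\leq2m$, then $|e|$ is constant on $\R$.
\end{enumerate}
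\end{lemma}

\begin{proof}
If $\infty\in K$, then $\deg q=n$. So in both cases the expression in \eqref{kolm} is
continuous on $K$.

(1) Suppose $S$ exists. After a small perturbation, it has degree $2m$ and no real
zeros. Write $S=PQ^*$, with $\deg P=m+n$ and $\deg Q=m-n$. Consider the linear map
$(u,v)\mapsto uq-vp$ on pairs of polynomials of degree at most $m$. Its kernel
$\{(pT,qT):\deg T\leq m-n\}$ has dimension $m-n+1$, so its range consists of all
polynomials of degree at most $m+n$. Choose $u,v$ with $uq-vp=P$. For small
$\delta>0$, the function
\[
\frac{pQ+\delta u}{qQ+\delta v}=r+\frac{\delta P}{q(qQ+\delta v)}
=r+\delta\,\frac{S}{q^2|Q|^2}+\mathbf{O}(\delta^2)
\]
belongs to $\Rat_m(K)$, the remainder being uniform on $K$. By \eqref{kolm}, it
approximates $f$ better than $r$ does, a contradiction.

(2) The rational function $\|e\|^2-ee^*$ has degree at most $2(N+n)$, and is
non-negative on $K$. Its zeros in $K$, other than endpoints, are multiple. If it is
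not identically zero, then $|\Gamma|\leq N+n+1\leq2m+1$. But the functions
$S/(q^2(1+x^2)^{m-n})$ interpolate arbitrary data at $2m+1$ points of $K$,
contrary to (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}(2)]
Assume that $f$ exists. As before, $f$ is rational of degree $6$, and we may suppose
that $\|f\|=1$. Then $0$ is a best approximant in $\Rat_3(K)$. A best approximant $r$
in $\Rat_4(K)$ has degree exactly $4$, and is also best in $\Rat_5(K)$. Apply
Lemma~\ref{tie}(2) with $(n,m)=(0,3)$ and with $(n,m)=(4,5)$. It shows that $|f|=1$
and $|e|=\alpha$ on $\R$, where $e=f-r$. Consequently,
\[
f=\frac{F^*}{F},\qquad\frac{e}{\alpha f}=\frac{W^*}{W},
\]
where the polynomials $F$ and $W$ are coprime to $F^*$ and $W^*$ respectively, and
$\deg F=6$. The polynomial $V=W-\alpha W^*$ has the same degree as $W$, and is coprime
to both $W$ and $W^*$. We have $r=F^*V/(FW)$.

Let $G=\gcd(F,V)$ and $H=\gcd(F^*,W)$. Then $\gcd(F^*V,FW)=GH$, and $G,H^*$ are
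coprime divisors of $F$. Write
\[
F=GH^*F_1,\qquad V=GV_1,\qquad W=HW_1,\qquad d=\deg G+\deg H\leq6 .
\]
The denominator of $r$ in lowest terms is $q=H^*F_1W_1$, and
$4=\deg q=6+\deg W-d$. On the real line,
\[
q^2e=\alpha\,\frac{(qF^*W^*)^2}{|FW|^2}
=\alpha\,\frac{|HF_1W_1|^4}{|FW|^2}\,(G^*H^*)^2 .
\]
If $d\leq5$, then $S=(G^*H^*)^2(1+x^2)^{5-d}$ has degree exactly $10$, and
$\bar eS/(q^2(1+x^2))$ is positive on $\R\cup\{\infty\}$. This contradicts
Lemma~\ref{tie}(1). Hence $d=6$, $\deg W=4$, and $\deg V_1+\deg W_1=2$. Moreover,
$F_1$ is a constant, which we absorb into $G$. Now, on $\R$,
\[
f=\frac{G^*H}{GH^*}=\frac{\bar\theta}{\theta}\,s,\qquad\text{where }\
\theta=\frac VW,\quad s=\frac{V_1W_1^*}{V_1^*W_1}.
\]
Here $|\theta-1|=\alpha$, $|s|=1$, and $s$ has degree at most $2$. Therefore
$|f-s|=2|\sin\arg\theta|\leq2\alpha<1$, contrary to $R_2(f)=1$.
\end{proof}

\begin{remark}
The sequences in Theorem~\ref{negative} are eventually zero, and the proof depends on
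this. We do not know whether a sequence of {\it positive} numbers with repeated terms
can be omitted in the complex case.
\end{remark}

\section{Further examples}\label{examples}

We close with other non-linear schemes to which Theorem~\ref{general} applies.

\begin{example}
Fix $\ell\geq0$. The sets of exponential sums
\[
A_n=\Big\{p(x)+\sum_{k=1}^n\alpha_ke^{\mu_kx}:p\in\Pi_\ell,\ \alpha_k,\mu_k\in\R\Big\}
\]
satisfy Bernstein's Theorem in $C[0,1]$.
\end{example}

\begin{proof}
The function $\phi(x)=e^{-x}$ is a profile, with $\log w(t)=-t-e^{-t}$. By Rolle's
Theorem, a non-zero element of $A_j$ has at most $j+\ell$ real zeros. Since
$A_n-A_k\subset A_{n+k}$, both conditions of Theorem~\ref{general} hold.
\end{proof}

\begin{example}\label{splines}
Fix $\ell\geq1$. The sets of splines of degree $\ell$ with at most $n$ free knots,
\[
A_n=\Big\{p(x)+\sum_{k=1}^n\alpha_k(\theta_k-x)_+^\ell:
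p\in\Pi_\ell,\ \alpha_k,\theta_k\in\R\Big\},
\]
satisfy Bernstein's Theorem in $C[0,1]$.
\end{example}

\begin{proof}
Take $\phi(x)=(1-x)_+^\ell$. The corresponding density equals
$\ell e^{-t}(1-e^{-t})^{\ell-1}$ for $t>0$, and vanishes otherwise, so it is
log-concave. Condition $(a)$ is clear. The $\ell$-th derivative of an element of
$A_n-A_k$ is a step function with at most $n+k$ jumps. Each integration adds at most
one sign change, which gives $(b)$.
\end{proof}

\begin{example}
Let $D\subset\R^d$ be a convex body. Bernstein's Theorem holds in $C(D)$ for each of
the following chains $(B_n)$.
\begin{enumerate}
\item $B_n$ consists of the quotients of real polynomials of total degree at most
$n$, whose denominators do not vanish on $D$.
\item $B_n$ consists of the functions $L_0+\sum_{k=1}^n\alpha_k(L_k)_+$, where
$\alpha_k\in\R$ and $L_0,\ldots,L_n$ are affine (that is, of the ReLU networks with
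one hidden layer of $n$ units and an affine term).
\end{enumerate}
\end{example}

\begin{proof}
Choose an affine function $L$ mapping $D$ onto $[0,1]$, and an affine map
$\gamma:[0,1]\to D$ with $L(\gamma(x))=x$. Let $A_n=\Rat_{n,n}[0,1]$ in case (1). In
case (2), let $A_n$ be as in Example~\ref{splines}, with $\ell=1$. Then
$g\circ L\in B_n$ for $g\in A_n$, and $h\circ\gamma\in A_n$ for $h\in B_n$. Hence
$E(f\circ L,B_n)=E(f,A_n)$ for every $f\in C[0,1]$, and it remains to apply
Theorem~\ref{main} or Example~\ref{splines}.
\end{proof}

\end{document}
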